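\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ss}{\mathfrak{S}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\begin{document}

\title[Majorants for Continued Fraction Martingales]{Majorants for Martingale Series in the\\ Metric Theory of Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haynes and Vaaler showed that a measurable function which is finite almost everywhere is the sum of a series formed from the convergents and intermediate convergents of its argument. We determine how small the coefficients can be. For an arbitrary majorant depending on the denominator, all such functions can be represented if and only if an explicit arithmetic series diverges. We obtain similar criteria for absolute convergence and for functions with infinite values. A special case disproves a conjecture of Haynes and Vaaler and supplies the correct condition.
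\end{abstract}

\maketitle

\section{Introduction}

Our functions are defined on $\R/\Z$, and $|A|$ is the Haar measure of a set $A$. We disregard their values at rational points. The \emph{height} $h(\beta)$ of a point $\beta$ in $\Q/\Z$ is its reduced denominator. If $h(\beta)=q\ge2$, let $\beta'$ and $\beta''$ be the left and right neighbors of $\beta$ among the points of height at most $q$, and let $I_\beta$ be the open arc from $\beta'$ through $\beta$ to $\beta''$. Let $f_\beta$ equal $h(\beta')$ between $\beta'$ and $\beta$, equal $-h(\beta'')$ between $\beta$ and $\beta''$, and vanish elsewhere. Put $f_0=1$. These functions go back to Hata \cite{Hata}. Haynes and Vaaler \cite{HV} showed that, when ordered by height, they form a complete orthonormal system of martingale differences.

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational, with convergents $p_n/q_n$. The convergents and intermediate convergents to $\alpha$ make up the sets
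\[
E_n(\alpha)=\Big\{\frac{mp_{n-1}+p_{n-2}}{mq_{n-1}+q_{n-2}}:1\le m\le a_n\Big\},\qquad n=1,2,\dots.
\]
By \cite[Theorem 1]{HV}, the number $f_\beta(\alpha)$ is $(-1)^{n-1}q_{n-1}$ if $\beta\in E_n(\alpha)$, and is zero if $\beta$ lies in none of these sets. Given real coefficients $c(\beta)$, we write
\[
T_Q(\alpha)=\sum_{h(\beta)\le Q}c(\beta)f_\beta(\alpha),\qquad
S_N(\alpha)=\sum_{n=1}^N(-1)^{n-1}q_{n-1}\sum_{\beta\in E_n(\alpha)}c(\beta),
\]
so that $S_N(\alpha)=T_{q_N}(\alpha)$. We say that $c$ \emph{represents} $F$ if $S_N\to F$ almost everywhere. Using a theorem of Gundy \cite{Gundy}, Haynes and Vaaler proved \cite[Theorem 2]{HV} that every Borel function which is finite almost everywhere is represented by some $c$. Their theorem gives no information on the size or the support of $c$.

Let $w:\N\to[0,\infty]$ be any function. We say that $c$ is \emph{dominated} by $w$ if $|c(\beta)|\le w(h(\beta))$ for all $\beta$. For $k\ge0$ let $\nn_k$ be the set of integers in $(2^k,2^{k+1}]$, and define
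\begin{equation}\label{delta}
\delta_k=\sum_{q\in\nn_k}\frac{\vphi(q)}{q^2}\min\{1,q^2w(q)^2\}
\end{equation}
and
\begin{equation}\label{series}
\Ss(w)=\sum_{k=0}^\infty\ \sum_{q\in\nn_k}\frac{\vphi(q)}{q^2}\log\Big(1+\min\big\{q^2w(q)^2,\ \delta_k^{-1}\big\}\Big).
\end{equation}
Here $\vphi$ is Euler's function and $0\le\delta_k\le\log2$. Indices with $\delta_k=0$ contribute nothing. Our main result is the following.

\begin{theorem}\label{main}
Let $w:\N\to[0,\infty]$ be arbitrary.
\begin{itemize}
\item[(i)] If $\Ss(w)=\infty$, then every Borel function $F$ that is finite almost everywhere is represented by coefficients dominated by $w$. They can be chosen so that $T_Q\to F$ almost everywhere.
\item[(ii)] If $\Ss(w)<\infty$, then $T_Q$ has a finite limit almost everywhere for every $c$ dominated by $w$, and there is a step function with values $\pm1$ that is represented by no such $c$.
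\end{itemize}
\end{theorem}

\noindent The theorem of Haynes and Vaaler is the case $w\equiv\infty$. If $qw(q)$ is bounded, then $\Ss(w)=\infty$ is equivalent to $\sum\vphi(q)w(q)^2=\infty$. Thus every $F$ as in (i) has a representation with
\[
|c(\beta)|\le \frac{1}{q\,(\log q)^{1/2}(\log\log q)^{\sigma}},\qquad q=h(\beta)\ge3,
\]
when $\sigma=\frac12$, and this is false when $\sigma>\frac12$. It also has a representation supported on prime heights $p$, with $|c(\beta)|\le p^{-1}(\log\log p)^{-1/2}$ for $p\ge3$.

The same series governs two stronger kinds of representation. For $\lambda\ge0$ let $w_\lambda(q)=w(q)$ if $qw(q)\ge\lambda$, and let $w_\lambda(q)=0$ otherwise. In $\Ss(w_\lambda)$ the numbers $\delta_k$ are formed from $w_\lambda$.

\begin{theorem}\label{strong}
Let $w:\N\to[0,\infty]$ be arbitrary.
\begin{itemize}
\item[(i)] Every almost everywhere finite Borel function is represented by some $c$ dominated by $w$ with $\sum_\beta|c(\beta)f_\beta|<\infty$ almost everywhere if and only if $\Ss(w_\lambda)=\infty$ for some $\lambda>0$.
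\item[(ii)] Every Borel function $F:\R/\Z\to[-\infty,\infty]$ is represented by some $c$ dominated by $w$ if and only if $\Ss(w_\lambda)=\infty$ for all $\lambda>0$. When this condition holds we can arrange that $T_Q\to F$ almost everywhere. When it fails, no $c$ dominated by $w$ has $S_N\to+\infty$ or $S_N\to-\infty$ on a set of positive measure.
\end{itemize}
\end{theorem}

\noindent If $qw(q)$ is monotone, the condition in (i) says that it does not tend to $0$, and the condition in (ii) says that it tends to $\infty$.

Gundy's theorem has been refined before. Davtyan \cite{Dav} obtained absolutely convergent representations for a class of systems with the martingale property. Lamb \cite{Lamb} treated more general filtrations and studied functions with infinite values. For other systems, Price and Zink \cite{PZ} described the families of Haar functions that are total in measure. Gevorkyan and Navasardyan \cite{GN} proved a representation theorem for Walsh series under any decreasing majorant that is not square summable. As far as we know, no criterion for a prescribed majorant was available for the functions $f_\beta$, even in the monotone case.

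For irregular $w$ the main difficulty is arithmetic. For $\beta\ne0$ define
\[
r(\beta)=\min\{h(\beta'),h(\beta'')\},\qquad \pi(\beta)=r(\beta)/h(\beta),
\]
and put
\begin{equation}\label{uv}
\eps(q)=qw(q),\qquad u(q)=\min\{\eps(q),\eps(q)^2\},\qquad v(\beta)=\min\{1,u(h(\beta))\pi(\beta)\}.
\end{equation}
We deduce Theorems \ref{main} and \ref{strong} from the following metric result.

\begin{theorem}\label{metric}
If $\Ss(w)<\infty$, then the sum of $v(\beta)$ over all $\beta\ne0$ with $\alpha\in I_\beta$ is finite for almost all $\alpha$. If $\Ss(w)=\infty$ and $L\ge2$, then this sum is infinite for almost all $\alpha$, even when it is restricted to $\pi(\beta)\le1/L$.
\end{theorem}

Let $\D(\alpha)$ be the set of heights of the points in $\bigcup_nE_n(\alpha)$. Taking $w=\infty$ on a set $\qq$ and $w=0$ elsewhere, we obtain the following.

\begin{corollary}\label{sets}
Let $\qq\subseteq\N$ and $\delta_k=\sum_{q\in\qq\cap\nn_k}\vphi(q)q^{-2}$. Then $\D(\alpha)\cap\qq$ is infinite for almost all $\alpha$ if $\sum_k\delta_k\log(1/\delta_k)$ diverges, and finite for almost all $\alpha$ if it converges.
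\end{corollary}

\noindent For principal convergents the corresponding series is $\sum\delta_k$, by a theorem of Erd\H os \cite{Erdos}. Conjecture 1 of \cite{HV}, repeated in \cite{Haynes}, proposes $\sum_{q\in\qq}\vphi(q)q^{-2}\log q$, or equivalently $\sum k\delta_k$, for intermediate convergents. That conjecture is false. If $\qq$ consists of the integers in the intervals $(2^k,2^k(1+k^{-2})]$, $k\ge1$, then $\delta_k\asymp k^{-2}$ for large $k$. So $\sum k\delta_k$ diverges, while $\D(\alpha)\cap\qq$ is almost always finite.

Finally, \cite[Theorem 3]{HV} shows that if $c(\beta)h(\beta)$ is bounded, then at almost every point
\begin{equation}\label{dich}
T_Q\ \text{has a finite limit,}\quad\text{or}\quad \liminf T_Q=-\infty\ \text{and}\ \limsup T_Q=+\infty.
\end{equation}
When $|c(\beta)|$ depends only on the height, we can say which alternative occurs.

\begin{corollary}\label{zeroone}
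Suppose that $|c(\beta)|=w(h(\beta))$ for all $\beta$, and that $qw(q)$ is bounded. Then the first alternative in {\rm(\ref{dich})} holds almost everywhere if $\sum c(\beta)^2<\infty$, and the second holds almost everywhere if $\sum c(\beta)^2=\infty$.
\end{corollary}

\section{A Mean Square Estimate for Kloosterman Sums}

Write $e(x)=e^{2\pi ix}$, and let $\tau$ and $\mu$ be the divisor and M\"obius functions. A star on a sum restricts it to reduced residues, and a bar over a residue denotes its inverse. The Kloosterman sum
\[
K(\nu,n;q)=\sideset{}{^*}\sum_{b\bmod q}e\Big(\frac{\nu b+n\overline b}{q}\Big)
\]
satisfies the bound of Weil and Estermann \cite[Corollary 11.12]{IK},
\begin{equation}\label{weil}
|K(\nu,n;q)|\le\tau(q)\,(\nu,n,q)^{1/2}q^{1/2}.
\end{equation}

\begin{lemma}\label{operator}
Let $d\ge1$ and $n\ne0$ be integers. The operator on $\ell^2(\Z/d\Z)$ defined by
\[
(\Lambda F)(x)=\sideset{}{^*}\sum_{t\bmod d}e\Big(\frac{n(t+\overline t)}{d}\Big)F(tx)
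\]
has norm $O(|n|^{1/4}d^{4/5})$.
\end{lemma}

\begin{proof}
The substitutions $x\mapsto tx$ give a unitary representation of $(\Z/d\Z)^*$, which splits into characters. Hence $\|\Lambda\|\le\max_\chi|\Lambda_\chi|$, where $\Lambda_\chi=\sum_t^*\chi(t)e(n(t+\overline t)/d)$. Squaring, and grouping the terms by the product $z$ of the two variables, gives
\[
\Lambda_\chi^2=\sideset{}{^*}\sum_{z\bmod d}\chi(z)K\big(n(1+\overline z),n(1+z);d\big).
\]
By (\ref{weil}) this has modulus at most
\[
\tau(d)|n|^{1/2}d^{1/2}\sum_{z\bmod d}(1+z,d)^{1/2}\le|n|^{1/2}\tau(d)^2d^{3/2}.
\]
The lemma follows because $\tau(d)\ll d^{1/20}$.
\end{proof}

The large sieve bounds the next sum by $O(N^4)$. We need a saving as soon as $N^2/H$ is large, with no loss of a power of $\log N$.

\begin{lemma}\label{kloost}
Let $N$ be a positive integer, let $n\in\Z$, and let $1\le H\le N^2$. If $|g(q)|\le1$, then
\[
\sum_{1\le|\nu|\le H}\Big|\sum_{N<q\le2N}g(q)K(\nu,n;q)\Big|^2\ll(1+|n|)N^4\Big(\frac H{N^2}\Big)^{1/20}.
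\]
\end{lemma}

\begin{proof}
Put $D=N^2/H$. It suffices to prove the bound $(1+|n|)N^4D^{-1/5}$ when $D\le N^{1/2}$. For larger $D$ we may then increase $H$ to $N^{3/2}$ and use $N^{-1/10}\le D^{-1/20}$.

Let $g$ vanish outside $(N,2N]$, and let $G(\nu)$ be the inner sum. Put $X=2H$ and $\Delta(x)=\max\{0,1-|x|\}$. The Fourier transform $\widehat\Delta$ is nonnegative, satisfies $\widehat\Delta(0)=1$, and is at least $4/\pi^2$ on $[-\frac12,\frac12]$. For a reduced fraction $b/q$ write $z_{b/q}=g(q)e(n\overline b/q)$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{\nu\in\Z}\widehat\Delta(\nu/X)|G(\nu)|^2=X\sum_{\beta\in\Q\cap[0,1)}\ \sum_{\gamma\in\Q}z_\beta\overline{z_\gamma}\,\Delta\big(X(\beta-\gamma)\big).
\end{equation}
The terms with $\beta=\gamma$ contribute $O(XN^2)=O(N^4/D)$. For the other terms write $\beta=b/q$ and $\gamma=b'/q'$.

Suppose first that $n=0$, and fix $q$ and $q'$. We remove the conditions $(b,q)=(b',q')=1$ by M\"obius inversion over $m\mid q$ and $m'\mid q'$. Put $\ell=(q/m,q'/m')$. If $b$ runs over the multiples of $m$ modulo $q$ and $b'$ over all multiples of $m'$, then $b/q-b'/q'$ takes each integer multiple of $mm'\ell/(qq')$ exactly $\ell$ times. Therefore the sum of $\Delta(X(\beta-\gamma))$ over $\beta\ne\gamma$ is
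\[
\sum_{m\mid q}\sum_{m'\mid q'}\mu(m)\mu(m')\,\ell\sum_{j\ne0}\Delta(j/y),\qquad\text{where}\quad y=\frac{qq'}{mm'\ell X}\le\frac{2D}{mm'\ell}.
\]
The inner sum is $y+O(\min\{1,y\})=y+O(y^{1/2})$. The main terms add up to $\vphi(q)\vphi(q')/X$. So they contribute $|G(0)|^2$ to (\ref{poisson}), which cancels the term $\nu=0$. The error terms contribute
\[
\ll X\sum_{m,m'}\Big(\frac D{mm'}\Big)^{1/2}\sum_{x\le2N/m}\ \sum_{x'\le2N/m'}(x,x')^{1/2}\ll XD^{1/2}N^2\ll N^4D^{-1/2}.
\]
This settles the case $n=0$.

Now suppose that $n\ne0$. We sort the terms by the determinant $d=bq'-b'q$, which satisfies $0<|d|<2D$. For given $d$ and $\beta$, the integer $q'$ is determined modulo $q$, so there is at most one $\gamma$. Thus each $d$ accounts for $O(N^2)$ terms.

Choose integers $a,r$ with $br-aq=1$. Then $(b',q')=t(b,q)+d(a,r)$ with $(t,d)=1$, and exactly one choice of $(a,r)$ makes $0\le t<|d|$. In this way the pairs $(\beta,\gamma)$ with determinant $d$ correspond bijectively to the triples $(t,q,r)$ with $0\le t<|d|$, $r\in\Z$ and $(t,d)=(q,r)=1$, where $q'=tq+dr$.

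Choose $t',d'$ with $td'-t'd=1$. Then $r'=t'q+d'r$ is an inverse of $b'$ modulo $q'$, and $dr'-d'q'=-q$. Consequently
\[
\frac{\overline b}{q}-\frac{\overline{b'}}{q'}\equiv\frac rq-\frac{r'}{q'}\equiv-\frac{t+\overline t}{d}+\frac1d\Big(\frac{q'}{q}+\frac q{q'}\Big)\pmod 1,
\]
where $\overline t$ is the inverse of $t$ modulo $|d|$. It follows that
\[
z_\beta\overline{z_\gamma}=g(q)\overline{g(q')}\,e\big(-n(t+\overline t)/d\big)+O(|n|/|d|).
\]
The error contributes $O(|n|N^4D^{-1}\log2D)$ to (\ref{poisson}). In the main term we separate the variables in $\Delta(Xd/qq')$ by the absolutely convergent integral
\[
\Delta(x)=\frac1{2\pi i}\int_{\operatorname{Re}s=1/2}\frac{|x|^{-s}}{s(s+1)}\,ds,\qquad x\ne0.
\]
The contribution of $d$ is then $\ll X(D/|d|)^{1/2}\sup|R_d|$, where
\[
R_d=\sum_te\big(-n(t+\overline t)/d\big)\sum_{(q,r)=1}g_1(q)g_2(tq+dr).
\]
The supremum is over all $g_1,g_2$ that are bounded by $1$ and supported on $(N,2N]$.

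For $m\le2N$ and $j=1,2$, let $F_{j,m}(x)$ be the sum of $g_j(my)$ over $y\equiv x\pmod{|d|}$. Then
\[
\|F_{j,m}\|_2^2\ll\frac Nm\Big(\frac N{m|d|}+1\Big).
\]
Removing the condition $(q,r)=1$ by M\"obius inversion gives
\[
R_d=\sum_{m\le2N}\mu(m)\sum_{x\bmod|d|}F_{1,m}(x)\,(\Lambda F_{2,m})(x),
\]
where $\Lambda$ is the operator of Lemma \ref{operator} for $|d|$ and $\pm n$. As $|d|<2N^{1/2}$, we obtain
\[
R_d\ll|n|^{1/4}|d|^{4/5}\big(N^2/|d|+N\log2N\big)\ll|n|^{1/4}N^2|d|^{-1/5}.
\]
The sum over $d$ is therefore $\ll|n|^{1/4}XN^2D^{4/5}\ll|n|N^4D^{-1/5}$, as required.
\end{proof}

\section{Counting Intermediate Convergents with Weights}

In this section we prove Theorem \ref{metric}. We write $\E$ for integration over $\R/\Z$. Let $\beta=b/q$ be nonzero, and take $0<\overline b<q$. The elementary theory of Farey fractions gives $h(\beta')=\overline b$ and $h(\beta'')=q-\overline b$. The two parts of $I_\beta$ have lengths $1/(qh(\beta'))$ and $1/(qh(\beta''))$, so that
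\begin{equation}\label{length}
|I_\beta|=\frac1{r(\beta)(q-r(\beta))}\le\frac2{r(\beta)q}.
\end{equation}
Distinct points of the same height have disjoint arcs $I_\beta$.

Put $\psi(q)=\min\{1,u(q)\}=\min\{1,\eps(q)^2\}$, and let $\Ss_k$ be the inner sum in (\ref{series}). Then
\begin{equation}\label{Sk}
\delta_k\ll\Ss_k\ll\delta_k\log(2/\delta_k).
\end{equation}
For fixed $0<\eta\le1$ and $q\in\nn_k$ with $\delta_k>0$, we also have
\begin{equation}\label{logsum}
\sum_{0\le i\le\eta\log_2(1/\delta_k)}\min\{1,u(q)2^{-i}\}\asymp_\eta\log\big(1+\min\{\eps(q)^2,\delta_k^{-1}\}\big).
\end{equation}
Indeed, both sides have order $\eps(q)^2$ if $\eps(q)\le1$. Otherwise both have order $1+\min\{\log\eps(q),\log(1/\delta_k)\}$.

\begin{proof}[Proof of Theorem \ref{metric} when $\Ss(w)<\infty$]
Put $\kappa_k=\max\{\delta_k,2^{-k/2}\}$. By (\ref{Sk}) the series $\sum\kappa_k$ converges. Let $N=2^k$, and consider the points $\beta$ with $h(\beta)\in\nn_k$.

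If $\pi(\beta)\le\kappa_k$, then $I_\beta$ has an endpoint of height $r\le2N\kappa_k$ and has length at most $2/(rN)$. The union of these arcs has measure at most
\[
\sum_{r\le2N\kappa_k}\frac{4\vphi(r)}{rN}\le8\kappa_k.
\]
By the Borel--Cantelli lemma, almost every $\alpha$ lies in such an arc for only finitely many $k$.

Each remaining point satisfies $2^{-i-1}<\pi(\beta)\le2^{-i}$ for some $i\ge1$ with $2^{-i}>\kappa_k$. For given $q$ and $i$, the number of these points of height $q$ is $\ll2^{-i}\vphi(q)+\tau(q)\ll2^{-i}\vphi(q)$, because $2^{-i}>q^{-1/2}$. For each of them, (\ref{length}) gives
\[
v(\beta)|I_\beta|\ll 2^iq^{-2}\min\{1,u(q)2^{-i}\}.
\]
By (\ref{logsum}) with $\eta=1$, the sum of $v(\beta)|I_\beta|$ over the remaining points is $O(\Ss_k)$. Summing over $k$, we see that their total contribution is an integrable function of $\alpha$.
\end{proof}

For the rest of this section we assume that $\Ss(w)=\infty$, and implied constants may depend on $L$. Fix an integer $i_0$ with $2^{i_0}\ge L$. Call $k$ \emph{good} if $k$ is sufficiently large in terms of $L$ and $\delta_k\ge2^{-k}$. By (\ref{Sk}), the sum of $\Ss_k$ over good $k$ diverges.

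For good $k$ put
\[
N=2^k,\qquad J_k=2^{i_0}\delta_k^{-1/10},
\]
and let $i$ run over the integers with $2^{i_0}\le2^i\le J_k$. Let $\omega_i$ be the tent function of height $1$ on $[2^{-i-1},2^{-i}]$, extended with period $1$. Let $P_i$ be the characteristic function of the arc $(-2^{i-2}N^{-2},0)$, and put $g_i(q)=\min\{1,u(q)2^{-i-1}\}$. We define
\[
y_q(\alpha)=\sum_ig_i(q)\sideset{}{^*}\sum_{b\bmod q}\omega_i(\overline b/q)P_i(\alpha-b/q),\qquad Y_k=\sum_{q\in\nn_k}y_q.
\]

For each $\beta=b/q$ there is at most one $i$ with $\omega_i(\overline b/q)>0$. For this $i$ we have $2^{-i-1}<\pi(\beta)<2^{-i}\le1/L$ and $g_i(q)\le\min\{v(\beta),\psi(q)\}$. Also $P_i(\alpha-\beta)=0$ outside $I_\beta$, since $1/(q\overline b)>2^{i-2}N^{-2}$. Hence $\sum_kY_k$ is a minorant for the restricted sum in Theorem \ref{metric}, and $0\le y_q\le\psi(q)$.

By M\"obius inversion,
\[
\sideset{}{^*}\sum_{b\bmod q}\omega_i(\overline b/q)=2^{-i-2}\vphi(q)+O(\tau(q))\gg2^{-i}\vphi(q),
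\]
because $2^i\ll N^{1/10}$ and $k$ is large. So (\ref{logsum}) with $\eta=\frac1{10}$, and then (\ref{Sk}), give
\begin{equation}\label{mean}
\E Y_k\gg\Ss_k\gg\delta_k.
\end{equation}

\begin{lemma}\label{cov}
If $k<l$ are good, then $\E Y_k^2\ll\E Y_k$ and
\[
\Cov(Y_k,Y_l)\le C(\delta_k\delta_l)^{1/2}2^{-(l-k)/160},
\]
where $C$ depends only on $L$.
\end{lemma}

\begin{proof}
We combine two estimates. The first uses the classical overlap argument of Duffin and Schaeffer \cite{DS}. For $q\in\nn_k$, the function $y_q$ is supported on the union $A_q$ of the arcs of length $J_k4^{-k}$ that end at the points of height $q$. Let $q'\in\nn_l$ be different from $q$, where for the moment we allow $l=k$. For $x>0$, the number of pairs of residues $b,b'$ for which $b/q-b'/q'$ is at a positive distance less than $x$ from $\Z$ is at most $2xqq'$. Reduced fractions with different denominators are distinct, and therefore
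\[
|A_q\cap A_{q'}|\le2qq'(J_k4^{-k})(J_l4^{-l})\ll J_kJ_l2^{-k-l}.
\]
H\"older's inequality and the standard bound $\sum_{q\le x}(q/\vphi(q))^9\ll x$ show that $2^{-k}\sum_{q\in\nn_k}\psi(q)\ll\delta_k^{9/10}$. Since $y_q\le\psi(q)\le1$, we conclude that
\begin{equation}\label{near}
\E Y_k^2\ll\E Y_k+\delta_k^{8/5},\qquad \E Y_kY_l\ll(\delta_k\delta_l)^{4/5}\quad(k<l).
\end{equation}
In view of (\ref{mean}), this proves the first assertion.

For the second estimate we split the Fourier series at $H=2^{k+l}$. The function $Y_k$ is a sum of $O(4^k)$ characteristic functions of arcs, with coefficients in $[0,1]$. The arcs have length at most $J_k4^{-k-1}$, and their right endpoints are at least $4^{-k-1}$ apart. Thus $\|Y_k\|_\infty\ll J_k$ and
\[
\|Y_k(\cdot+t)-Y_k\|_2^2\ll J_k\|Y_k(\cdot+t)-Y_k\|_1\ll J_k4^k|t|.
\]
Averaging over $|t|\le1/H$ and applying Parseval's identity, we get
\begin{equation}\label{high}
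\sum_{|\nu|>H}|\widehat Y_k(\nu)|^2\ll J_k2^{k-l}.
\end{equation}
On the other hand, with the functions $P_i$ and $g_i$ that belong to $l$,
\[
\widehat Y_l(\nu)=\sum_i\widehat P_i(\nu)\sum_{n\in\Z}\widehat\omega_i(n)\sum_{q\in\nn_l}g_i(q)K(-\nu,n;q).
\]
Here $|\widehat P_i(\nu)|\le2^i4^{-l}$. Also $\widehat\omega_i(n)\ll\min\{2^{-i},2^in^{-2}\}$, so that
\[
\sum_n|\widehat\omega_i(n)|(1+|n|)^{1/2}\ll2^{i/2}.
\]
Minkowski's inequality and Lemma \ref{kloost} with $N=2^l$ now give
\begin{equation}\label{low}
\Big(\sum_{1\le|\nu|\le H}|\widehat Y_l(\nu)|^2\Big)^{1/2}\ll J_l^{3/2}2^{-(l-k)/40}.
\end{equation}
The covariance is $\sum_{\nu\ne0}\widehat Y_k(\nu)\overline{\widehat Y_l(\nu)}$. Using (\ref{high}), (\ref{low}), $\|Y_k\|_2\ll J_k$, $\|Y_l\|_2\ll J_l$ and Cauchy's inequality, we find that
\begin{equation}\label{far}
|\Cov(Y_k,Y_l)|\ll(J_kJ_l)^{3/2}2^{-(l-k)/40}\ll(\delta_k\delta_l)^{-3/20}2^{-(l-k)/40}.
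\end{equation}
The covariance is also at most $\E Y_kY_l$. The geometric mean of the bounds (\ref{near}) and (\ref{far}), with weights $\frac34$ and $\frac14$, is $(\delta_k\delta_l)^{9/16}2^{-(l-k)/160}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric} when $\Ss(w)=\infty$]
Let $W_n$ be the sum of $Y_k$ over the good $k\le n$. By (\ref{mean}) we have $\E W_n\to\infty$. Lemma \ref{cov}, the inequality $2(\delta_k\delta_l)^{1/2}\le\delta_k+\delta_l$, and (\ref{mean}) show that the variance of $W_n$ is $O(\E W_n)$. By Chebyshev's inequality, the measure of the set where $W_n\le\frac12\E W_n$ tends to $0$. As $W_n$ is nondecreasing in $n$, it tends to infinity almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sets}]
Let $w=\infty$ on $\qq$ and $w=0$ elsewhere. The sum in Theorem \ref{metric} then counts the elements of $\D(\alpha)\cap\qq$ that exceed $1$. Moreover $\Ss(w)=\sum\delta_k\log(1+1/\delta_k)$, which is comparable to $\sum\delta_k\log(1/\delta_k)$ because $\delta_k\le\log2$.
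\end{proof}

\section{Construction of the Representing Martingales}

Let $\M_Q$ be the finite $\sigma$-algebra whose atoms are the arcs between consecutive points of height at most $Q$. For $q\ge2$, the arcs $I_\beta$ with $h(\beta)=q$ are atoms of $\M_{q-1}$. On such an arc we put
\[
\pi_q=\pi(\beta),\qquad v_q=v(\beta),\qquad \xi_q=\pm f_\beta/(q-r(\beta)),
\]
and elsewhere we let these three functions vanish. Then $\pi_q$ and $v_q$ are $\M_{q-1}$-measurable, and $\pi_q\le\frac12$. We choose the sign on each arc so that, conditionally on $\M_{q-1}$,
\begin{equation}\label{xi}
\xi_q=\begin{cases}-1&\text{with probability }\pi_q,\\ \pi_q/(1-\pi_q)&\text{with probability }1-\pi_q.\end{cases}
\end{equation}
Thus $\xi_q$ has conditional mean $0$, and the conditional means of $|\xi_q|$ and $\xi_q^2$ are $2\pi_q$ and $\pi_q/(1-\pi_q)$. We have
\begin{equation}\label{transform}
T_Q=c(0)+\sum_{q=2}^Q\ell_q\xi_q,
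\end{equation}
where $\ell_q=\pm(q-r(\beta))c(\beta)$ on $I_\beta$, and $\ell_q=0$ where $\pi_q=0$.

If $c$ is dominated by $w$, then $|\ell_q|\le\eps(q)$. Conversely, any real $\M_{q-1}$-measurable functions $\ell_q$ with $|\ell_q|\le\eps(q)/2$, together with $c(0)=0$, define through (\ref{transform}) coefficients dominated by $w$.

The strategy in the next lemma is a form of bold play with a limit on the stakes (compare \cite{DubS}). We use standard martingale convergence theorems and maximal inequalities, for which see \cite{Wil}.

\begin{lemma}\label{chase}
Let $\lambda\ge0$ and $L\ge2$, and suppose that $\Ss(w_\lambda)=\infty$. Let $x$ be a real $\M_P$-measurable function. Then for $q>P$ there are real $\M_{q-1}$-measurable functions $s_q$, with $0\le s_q\le\eps(q)/2$, such that
\[
Z_Q=|x|-\sum_{P<q\le Q}s_q\xi_q,\qquad Q\ge P,
\]
is nonnegative and tends to $0$ almost everywhere. Moreover, if $Z^*=\sup_QZ_Q$, and if we call $q$ a \emph{loss} when $Z_q>Z_{q-1}$, then:
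\begin{itemize}
\item[(a)] for $K>0$, the set where $Z^*>K|x|$ has measure at most $1/K$;
\item[(b)] for $j\in\N$, the set where $Z^*<\lambda/2$ and there are at least $j$ losses has measure at most $L^{-j}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $q$ \emph{permitted} at $\alpha$ if $\eps(q)\ge\lambda$ and $0<\pi_q(\alpha)\le1/L$. Put
\[
s_q=\min\Big\{\frac{\eps(q)}2,\ \frac{1-\pi_q}{\pi_q}Z_{q-1}\Big\}
\]
where $q$ is permitted, and $s_q=0$ elsewhere. By (\ref{xi}), $Z_Q$ is a nonnegative martingale. So it converges almost everywhere, and the maximal inequality on each atom of $\M_P$ gives (a).

Call the stake $s_q$ \emph{full} if it is positive and equals the second entry in the minimum. A full stake either sends $Z$ permanently to $0$ or is a loss, and the loss has conditional probability at most $1/L$. Hence the probability of losing at least $j$ full stakes is at most $L^{-j}$. A loss at any other stake makes $Z_q\ge\eps(q)/2\ge\lambda/2$. This proves (b).

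It remains to show that the limit is $0$. We use the inequalities $e^y\ge1+y$ and $e^{-s}-1+s\ge\frac13\min\{s,s^2\}$ for $s\ge0$. Together with (\ref{xi}) they give
\[
\E\big(e^{-Z_q}\mid\M_{q-1}\big)-e^{-Z_{q-1}}\ge\tfrac13e^{-Z_{q-1}}\pi_q\min\{s_q,s_q^2\}.
\]
The integrals of the left sides telescope and have sum at most $1$. Since $Z^*$ is finite almost everywhere, it follows that
\begin{equation}\label{comp}
\sum_{q>P}\pi_q\min\{s_q,s_q^2\}<\infty\quad\text{almost everywhere}.
\end{equation}
A full stake changes $Z$ by at least $Z_{q-1}$. So at a point where $Z_Q$ has a finite positive limit, only finitely many stakes are full, and $s_q=\eps(q)/2$ for all large permitted $q$. If (\ref{comp}) holds at such a point, then the sum of $v_q$ over permitted $q$ is finite there. By Theorem \ref{metric}, applied to $w_\lambda$, this happens only on a null set.
\end{proof}

As is usual for theorems of Gundy's type, we reach a given function through a sequence of step functions.

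\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and of sufficiency in Theorem \ref{strong}]
Let $F$ be a Borel function with values in $[-\infty,\infty]$, and put $F^{(j)}=\max\{-j,\min\{j,F\}\}$. Choose real functions $F_j$, each measurable with respect to some $\M_Q$, such that $|F_j-F^{(j)}|\le4^{-j}$ outside a set of measure $2^{-j}$.

Choose $Q_0$ so that $F_1$ is $\M_{Q_0}$-measurable, and let $c(\beta)=0$ for $h(\beta)\le Q_0$. At stage $j\ge1$ we apply Lemma \ref{chase} with
\[
P=Q_{j-1},\qquad x=x_j=F_j-T_{Q_{j-1}},
\]
and with parameters $\lambda_j,L_j$ to be specified. Choose $Q_j>Q_{j-1}$ so large that $F_{j+1}$ is $\M_{Q_j}$-measurable and $Z_{Q_j}\le4^{-j}$ outside a set of measure $2^{-j}$. Put $\ell_q=\sgn(x_j)s_q$ for $Q_{j-1}<q\le Q_j$. The resulting coefficients are dominated by $w$, and
\begin{equation}\label{stage}
T_Q=F_j-\sgn(x_j)Z_Q\qquad(Q_{j-1}\le Q\le Q_j).
\end{equation}

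Let $Z_j^*$ be the function $Z^*$ of stage $j$. By part (a) of Lemma \ref{chase} and the Borel--Cantelli lemma, at almost every point and for all large $j$,
\begin{equation}\label{ends}
|F_j-F^{(j)}|\le4^{-j},\qquad|T_{Q_j}-F^{(j)}|\le2\cdot4^{-j},\qquad Z_j^*\le2^j|x_j|.
\end{equation}
At almost every point where $F$ is finite, it follows that
\begin{equation}\label{small}
|x_j|\le9\cdot4^{-j}\quad\text{and}\quad Z_j^*\le9\cdot2^{-j}
\end{equation}
for large $j$. Then $T_Q\to F$ by (\ref{stage}). The choice $\lambda_j=0$, $L_j=2$ proves Theorem \ref{main}(i).

Next suppose that $\Ss(w_\lambda)=\infty$ for some $\lambda>0$, and that $F$ is finite almost everywhere. Take $\lambda_j=\lambda$ and $L_j=2$. By (\ref{small}) we have $Z_j^*<\lambda/2$ for large $j$, almost everywhere. Part (b) and the Borel--Cantelli lemma then show that, almost everywhere, stage $j$ contains fewer than $j$ losses for large $j$. Each loss increases $Z$ by at most $Z_j^*$, so that
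\[
\sum_{Q_{j-1}<q\le Q_j}|\ell_q\xi_q|\le|x_j|+2jZ_j^*\ll j2^{-j}.
\]
Hence the series converges absolutely almost everywhere.

Finally suppose that $\Ss(w_\lambda)=\infty$ for all $\lambda>0$, and let $F$ be arbitrary. Take $\lambda_j=1+2^{j+1}\|x_j\|_\infty$ and $L_j=2^j$. By (a) and (b), a loss occurs in stage $j$ only on a set of measure at most $2^{1-j}$. So, almost everywhere and for all large $j$, the sums $T_Q$ move monotonically from $T_{Q_{j-1}}$ to $T_{Q_j}$. By (\ref{ends}) we have $T_{Q_j}\to F$ almost everywhere, including where $F$ is infinite. Therefore $T_Q\to F$ almost everywhere.
\end{proof}

\section{Necessity of the Divergence Conditions}

When $\Ss(w)$ is finite, the tails of all dominated series are uniformly small.

\begin{lemma}\label{tails}
Suppose that $\Ss(w)<\infty$, and let $\theta>0$. Then there is an integer $P$ such that, for every $c$ dominated by $w$, the set where $\sup_{Q>P}|T_Q-T_P|>\theta$ has measure less than $\theta$.
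\end{lemma}

\begin{proof}
Choose $0<\sigma<1$ with $8\sigma\theta^{-2}+4\sigma\theta^{-1}<\theta/2$. By Theorem \ref{metric} there is a $P$ such that the set $B$ where $\sum_{q>P}v_q>\sigma$ has measure less than $\theta/2$.

Let $\one_q$ be the characteristic function of the set where $\sum_{P<j\le q}v_j\le\sigma$. It is $\M_{q-1}$-measurable and equals $1$ outside $B$, and $\sum_{q>P}\one_qv_q\le\sigma$. Where $\one_q=1$ and $\pi_q>0$ we have $v_q=u(q)\pi_q$. Hence (\ref{xi}) and $|\ell_q|\le\eps(q)$ give
\[
\sum_{\substack{q>P\\ \eps(q)\le1}}\E(\one_q\ell_q\xi_q)^2\le2\sigma,\qquad
\sum_{\substack{q>P\\ \eps(q)>1}}\E|\one_q\ell_q\xi_q|\le2\sigma.
\]
Apply the $L^2$ maximal inequality to the first group of terms and Markov's inequality to the second, both at level $\theta/2$. The set in the lemma then has measure at most $|B|+8\sigma\theta^{-2}+4\sigma\theta^{-1}<\theta$.
\end{proof}

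Let $\rho_m(\alpha)=\sgn\sin(2^m\pi\alpha)$ be the Rademacher functions. If $P$ is fixed and $m$ is large, then $\rho_m$ takes each of its two values on at most two thirds of each atom of $\M_P$. In that case we say that $\rho_m$ is \emph{fine} for $P$. A function that is fine for $P$ can agree with an $\M_P$-measurable function only on a set of measure at most $\frac23$.

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Since $\theta$ is arbitrary in Lemma \ref{tails}, $T_Q$ is a Cauchy sequence almost everywhere. Now take the integer $P$ that belongs to $\theta=\frac14$, and let $\rho_m$ be fine for $P$. If a dominated $c$ represented $\rho_m$, then we would have $\rho_m=\sgn T_P$ on a set of measure greater than $\frac34$. This is impossible.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{strong}{\rm(i)}]
Suppose that $\Ss(w_\lambda)<\infty$ for every $\lambda>0$. Put $\lambda_j=64^{-j}$ and $\theta_j=4^{-j-1}$, and let $P_j$ be given by Lemma \ref{tails} for $w_{\lambda_j}$ and $\theta_j$. Choose $\rho_{m_j}$ fine for $P_j$, and define
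\[
F=\sum_{j=1}^\infty4^{-j}\rho_{m_j}.
\]
Assume that a dominated $c$ represents $F$ with absolute convergence almost everywhere. Choose $K$ so that $\sum_q|\ell_q\xi_q|\le K$ on a set $A$ with $|A|>\frac9{10}$.

We divide the terms with $q>P_j$ into two groups. Those with $\eps(q)\ge\lambda_j$ have sum at most $\theta_j$ in absolute value, outside a set of measure $\theta_j$. The others form a martingale with increments bounded by $\lambda_j$. Stop this martingale when the sum of the absolute values of its increments first exceeds $K$. It is never stopped on $A$, and the squares of its increments up to the stopping time have sum at most $\lambda_j(K+1)$. By the maximal inequality, $|F-T_{P_j}|\le2\theta_j$ on a set $G_j$ with
\[
|G_j|\ge|A|-\theta_j-\lambda_j(K+1)\theta_j^{-2}.
\]
This exceeds $\frac23$ for large $j$.

At two points of $G_j$ in the same atom of $\M_{P_j}$, the values of $F$ differ by at most $4^{-j}$. But at two points where $\rho_{m_j}$ takes different values, the values of $F$ differ by at least $\frac43\cdot4^{-j}$. Hence $\rho_{m_j}$ agrees on $G_j$ with an $\M_{P_j}$-measurable function, which is a contradiction.
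\end{proof}

The alternative (\ref{dich}) does not by itself prevent the subsequence $S_N$ from tending to infinity. For this we need one more lemma.

\begin{lemma}\label{blocks}
If $|c(\beta)|h(\beta)\le\lambda<\infty$ for all $\beta$, then $T_Q$ has a finite limit at almost every point where $S_N$ is bounded below.
\end{lemma}

\begin{proof}
An atom $J$ of $\M_Q$ consists of the points with prescribed $a_1,\dots,a_{N-1}$ and with $a_N\ge M$, for certain positive integers $N$ and $M$; see \cite[Section 3]{HV}. On $J$ the sum $T_Q$ runs over $E_1,\dots,E_{N-1}$ and the first $M$ elements of $E_N$.

Put $x=q_{N-1}$ and $y=Mq_{N-1}+q_{N-2}$, so that $|J|=1/(xy)$. The points of $J$ with $a_N\ge M+i$ form an interval of length $1/(x(y+ix))$. For $i=\lceil y/x\rceil$ this is at most $\frac12|J|$. At the other points of $J$, the difference $S_N-T_Q$ is a sum of fewer than $y/x$ terms, each at most $\lambda x/y$ in absolute value. Thus $|S_N-T_Q|\le\lambda$ on at least half of $J$.

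For $K\in\N$ let $A_K$ be the set where $\inf_NS_N\ge-K$. By the Lebesgue density theorem, for almost every $\alpha\in A_K$ and all large $Q$, the set $A_K$ fills more than half of the atom $J$ containing $\alpha$. Since $T_Q$ is constant on $J$, we get $T_Q(\alpha)\ge-K-\lambda$. So the second alternative in (\ref{dich}) fails almost everywhere on $A_K$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{strong}{\rm(ii)}]
Suppose that $\Ss(w_\lambda)<\infty$ for some $\lambda>0$, and let $c$ be dominated by $w$. Write $c=c_1+c_2$, where $c_1$ is dominated by $w_\lambda$ and $|c_2(\beta)|h(\beta)\le\lambda$. By Theorem \ref{main}(ii), the series for $c_1$ converges almost everywhere. By Lemma \ref{blocks}, the sums $S_N$ for $c_2$ tend to $+\infty$ only on a null set. Hence the same is true of the sums $S_N$ for $c$. Replacing $c$ by $-c$ gives the assertion for $-\infty$.
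\end{proof}

\begin{proof}[Proof of Corollary \ref{zeroone}]
Here $\sum c(\beta)^2=\sum\vphi(q)w(q)^2$, and this converges exactly when $\Ss(w)$ does. The convergent case follows from Theorem \ref{main}(ii).

In the divergent case we have $|\ell_q|\ge\eps(q)/2$ where $\pi_q>0$. So the conditional variance of $\ell_q\xi_q$ is at least $\frac14\eps(q)^2\pi_q\ge\frac14v_q$. By Theorem \ref{metric}, the sum of these variances is infinite almost everywhere. For a martingale with bounded increments, this sum is finite at almost every point of convergence \cite[Section 12.13]{Wil}. Therefore the second alternative in (\ref{dich}) holds almost everywhere.
\end{proof}

\end{document}
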